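# Strata, Bruhat cells and specialization

Claude

*Autonomous unpublished manuscript*

## Introduction

**0.1.** Consider a connected reductive group $G$ over an algebraically closed field $k$ of any characteristic, with Borel subgroup $B$, maximal torus $T\subset B$ and Weyl group $W$. In [L15], Lusztig attaches an irreducible representation $E_\gamma$ of $W$ to each conjugacy class $\gamma$ of $G$. Choose $tu\in\gamma$ (Jordan decomposition) with $t\in T$, and let $W_t$ be the Weyl group of $Z_G(t)^0$. Let $\rho_\gamma$ be the Springer representation of $W_t$ given by $u$ and the constant local system. Then $E_\gamma=j_{W_t}^W\rho_\gamma$, see 0.6. The *stratum* $G_E$ is the union of the classes $\gamma$ with $E_\gamma=E$.

For $w\in W$, let $\boxed{G_w}$ be the union of the classes of least dimension among those which meet $BwB$. Our purpose is to give a short proof of [L15, Theorem 5.2], which identifies this set with a stratum when $w$ has minimal length in its conjugacy class.

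**0.2.** We recall which stratum occurs. Let $C$ be a conjugacy class of $W$ and let $w\in C$ have minimal length. For a prime $r$, let $G^r$ be the group over $\bar{\mathbf F}_r$ with the root datum of $G$. By [L11] and [LX], the unipotent class $\Phi^r(C)$ of $G^r$ defined in [L11] is characterized as follows.

(a) *$\Phi^r(C)$ meets $BwB$ and lies in the closure of every unipotent class of $G^r$ which meets $BwB$.*

Put $E_r=E_{\Phi^r(C)}$. Let $\mathcal S_1(W)$ be the set of all $E_\gamma$ with $\gamma$ unipotent in characteristic $0$. For irreducible $W$, the representation ${}'\Phi(C)$ of [L15, 4.1] is defined by the following alternative, which comes from [L12, 0.4, 2.6].

- If all $E_r$ lie in $\mathcal S_1(W)$, then they coincide, and ${}'\Phi(C)$ is their common value.
- Otherwise $E_r\notin\mathcal S_1(W)$ for exactly one $r$, and ${}'\Phi(C)$ is this $E_r$.

For general $W$ one takes the external tensor product over the irreducible factors.

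**Theorem 0.3.** *If $w$ has minimal length in $C$ and $E={}'\Phi(C)$, then $\boxed{G_w}=G_E$.*

**0.4.** In [L15] the exceptional groups are treated by a computer calculation involving Hecke algebra characters, the nonabelian Fourier transform and Green functions. The proof for classical groups is deferred there, and I have not found it in print.

We treat all types and all characteristics together. When $t$ is specialized along a valuation ring, possibly of mixed characteristic, $\gamma$ degenerates to a class $\gamma_0$ with $E_{\gamma_0}=E_\gamma$ (§4). A cell decomposition shows that the relevant cohomology of $BwB$ is unchanged in this process (§3). Hence, in the least possible dimension, $\gamma$ meets $BwB$ exactly when $\gamma_0$ does. A chain of such steps leads from any class to a unipotent class in some $G^r$, where 0.2(a) applies (§5). Along the way we find that $\boxed{G_w}$ is a union of strata for *every* $w\in W$.

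No result of [L15] is used. We do use the earlier results on unipotent classes recalled in 0.2, 1.2 and 1.3. These already underlie the definitions in [L15]; several were proved case by case, and they are not reproved here. Our only further case check is a list of seven root systems in 5.2.

**0.5.** Earlier results close to the theorem are those of [L11a] on elliptic $C$, of [Ca] on spherical classes, and of [Se] on strata and transversal slices. A different description of strata, conjectured in [L15, 6.4], is proved in [Ch].

The recursion in 3.1 is of the kind introduced by Kawanaka [Ka] and Deodhar [De]. Mellit [Me] combines such decompositions with the Grothendieck–Springer sheaf in order to vary eigenvalues in character varieties. Trinh [Tr] studies Springer actions for varieties like $Z$ in 3.2, with $t=1$. The use of nearby cycles in Springer theory is well known; see [Gr] and, in mixed characteristic, [Ko]. Statement 4.1(a) is modelled on the induction theorem of [LS] and on Spaltenstein's comparison of characteristics [Sp, III.5.2].

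**0.6.** *Notation.* Fields are algebraically closed unless they are function fields. Let $\Lambda=\bar{\mathbf Q}_l$, where $l$ is invertible in the rings being considered. Direct images are derived. For an irreducible variety $X$, we normalize the intersection complex $IC(X)$ to be $\Lambda$ in degree $0$ on the smooth part. There is a morphism $\Lambda\to IC(X)$ which is the identity on that part.

Let $R$ be the set of roots, $U$ the unipotent radical of $B$, and $\nu=\dim U$. For $t\in T$ put $R_t=\{\alpha\in R;\alpha(t)=1\}$; its Weyl group is $W_t$.

For an irreducible representation $\rho$ of a Weyl group $W'$, let $n_\rho$ be the first degree in which $\rho$ occurs in the symmetric algebra of the reflection representation. Call $\rho$ *good* if it occurs once in that degree. If $\rho$ is good and $W'$ is a reflection subgroup of $W''$, then $\mathrm{Ind}_{W'}^{W''}\rho$ has a unique constituent $\rho'$ with $n_{\rho'}=n_\rho$. It is good and is denoted by $j_{W'}^{W''}\rho$. The operation $j$ is transitive. See [LS, §3].

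## 1. Preliminaries

**1.1.** Both sides of the equality in 0.3 are inverse images of the corresponding subsets of the adjoint group, and both are compatible with products. So from now on $G$ is almost simple and simply connected. Then $Z_G(t)$ is connected for all $t\in T$, by [St, §8].

We regard $G,B,T,U$ as split group schemes over $\mathbf Z$ and choose representatives $\dot y\in G(\mathbf Z)$ for $y\in W$. We fix $w\in W$, arbitrary until 5.5. Let $\Omega=B\dot wB$, a locally closed subscheme of $G$.

For $t\in T(k)$, let $cl(t)$ be the set of classes of $G(k)$ whose semisimple parts are conjugate to $t$. It is in bijection with the finite set of unipotent classes of $Z_G(t)$.

**1.2.** We recall the Springer correspondence in any characteristic ([BM], [L84]). Let $H$ be connected reductive, with Borel subgroup $B_H$ and Weyl group $W_H$. Put $\tilde H=H\times^{B_H}B_H$, where $B_H$ acts on itself by conjugation. The map $\tilde H\to H$, $[x,b]\mapsto xbx^{-1}$, is proper, small and generically a $W_H$-covering. Hence $W_H$ acts on the direct image of $\Lambda$.

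(a) *On the unipotent variety this direct image is $\bigoplus_{\rho\in\mathrm{Irr}\,W_H}\rho\otimes A_\rho$. Each $A_\rho$ is, up to shift, the intersection complex of an irreducible local system on a unipotent class. The constant local system on the class of a given $u$ occurs for exactly one $\rho$.*

This $\rho$ is independent of $l$, is good, and satisfies $2n_\rho=\dim Z_H(u)-\mathrm{rk}\,H$; see also [Sp, II.10.15] and [L05, 1.3, 1.4]. For any class $\gamma$ of $G$ we therefore have

(b) $\quad\dim\gamma=2\nu-2n_{\rho_\gamma}=2\nu-2n_{E_\gamma}$.

**1.3.** We need two facts about unipotent classes, both contained in [L05, 1.3, 1.4].

(a) *A connected reductive group in characteristic $p>0$ has as many unipotent classes as the complex group of the same type, unless $p=2$ and it has a factor of type other than $A_n,E_6,G_2$, or $p=3$ and it has a factor of type $G_2$ or $E_8$.*

(b) *If $\gamma$ is a unipotent class of $G^r$, then $E_\gamma=j_{W_J}^W\rho$, where $J$ is a proper subset of the extended Dynkin diagram, $W_J$ is generated by the corresponding reflections, and $\rho$ is the Springer representation of a unipotent class of the complex group with simple roots $J$.*

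Such a $J$ is a basis of $R_t$ for some $t\in T(\bar{\mathbf Q})$ of finite order: exponentiate a rational point of the corresponding face of the alcove. Thus (b) says that $E_\gamma=E_{\gamma'}$ for some $\gamma'\in cl(t)$.

**1.4.** Let $V$ be a valuation ring of an algebraically closed field. It is strictly henselian, with algebraically closed residue field. For a separated, finitely presented $V$-scheme $X$, let $\iota:X_\eta\to X$ be the generic fibre and $X_0$ the closed fibre. We use the following form of the theory of nearby cycles [HS, Theorem 4.1].

(a) *Restriction to $X_\eta$ is an equivalence from universally locally acyclic (ULA) complexes on $X$ to constructible complexes on $X_\eta$. Its inverse is $\iota_*$.*

The direct image of $\Lambda$ under a proper map from a smooth $V$-scheme is ULA, and so are its direct summands. We also use [EGA, 14.3.10]:

(b) *If $Y$ is irreducible, of finite type over $V$, and surjects onto $\mathrm{Spec}\,V$, then $Y_0$ has pure dimension $\dim Y_\eta$.*

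## 2. The complexes $K_t$

**2.1.** In 2.1 and 2.2 we work over a field. Let $H$ be as in 1.2, with maximal torus $T\subset B_H$, and let $b\mapsto\bar b$ be the projection $B_H\to T$. Define
$$\pi_H:\tilde H\to H\times T,\qquad [x,b]\mapsto(xbx^{-1},\bar b).$$
Its image $X_H$ consists of the pairs $(h,t)$ such that the semisimple part of $h$ is conjugate to $t$. The group $W_H$ acts on $X_H$ through the second coordinate.

The map $\tilde H\to X_H$ is proper and small. It is bijective over the dense open set where $t$ has trivial stabilizer in $W_H$. Hence $K_H:=\pi_{H*}\Lambda$ is $IC(X_H)$. It has a unique $W_H$-equivariant structure extending that of the constant sheaf on this open set.

Direct image under the finite map $X_H\to H$ turns this structure into the action in 1.2, since the two agree generically. The only point of $X_H$ over a unipotent element $u$ is $(u,1)$. So $K_H|_{H\times\{1\}}$, with its $W_H$-action, is the complex in 1.2(a).

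**2.2.** For $t\in T$ let $K_t=K_G|_{G\times\{t\}}$. The group $W_t$ fixes $t$, so it acts on $K_t$. We include a proof of the following standard extension of 1.2(a).

(a) *We have $K_t=\bigoplus_{\rho\in\mathrm{Irr}\,W_t}\rho\otimes A_{t,\rho}$. Each $A_{t,\rho}$ is, up to shift, the intersection complex of an irreducible local system on a class in $cl(t)$. For $\gamma\in cl(t)$, it is a shift of $IC(\bar\gamma)$ exactly when $\rho=\rho_\gamma$.*

Take $H=Z_G(t)$ and $B_H=B\cap H$. Let $T'=\{t'\in T;R_{t'}\subset R_t\}$, a $W_t$-stable open neighbourhood of $t$. Denote by a prime the part of a variety lying over $T'$. Consider the natural maps
$$a:G\times^H\tilde H'\to\tilde G',\qquad \mu:G\times^HX'_H\to X'_G.$$
For $t'\in T'$ we have $Z_G(t')\subset H$. Every element of $t'U$ is $U$-conjugate to one with semisimple part $t'$, and the same holds with $U\cap H$ in place of $U$. By Jordan decomposition, $a$ and $\mu$ are therefore bijective.

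As $a$ is a bijection of smooth irreducible varieties, it is finite, by Zariski's main theorem. The composite of the surjection $G\times^H\tilde H'\to G\times^HX'_H$ with $\mu$ is $\pi_Ga$, which is proper. So $\mu$ is proper, hence a universal homeomorphism.

Since $\mu$ commutes with $W_t$, it identifies $IC(X'_G)$ equivariantly with the complex induced by $IC(X'_H)$. Finally, translation by $(t,t)$ is an automorphism of $X_H$ which commutes with $W_t$ and carries the fibre over $1$ to the fibre over $t$. So (a) follows from 2.1 and 1.2(a).

**2.3.** Now let $V$ be as in 1.4. Let $t\in T(V)$, with generic value $t_\eta$ and reduction $t_0$. Then $W_{t_\eta}\subset W_{t_0}$.

Define $\pi_G$ and $K=\pi_{G*}\Lambda$ over $V$ as in 2.1. Let $K_t$ be the pullback of $K$ under $g\mapsto(g,t)$. By proper base change, $K_t=\pi_{t*}\Lambda$, where
$$\pi_t:G\times^BtU\to G,\qquad [x,b]\mapsto xbx^{-1}.$$
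Both $K$ and $K_t$ are ULA.

By 1.4(a), the $W$-equivariant structure on $K_\eta$ extends to $K$. Its restriction to the closed fibre is again the structure of 2.1. Indeed, over the open subscheme of $T_V$ on which $W$ acts freely, $\pi_G$ is proper and injective on geometric points. There $K$ is the constant sheaf on an irreducible scheme. Its equivariant structure is the obvious one at the generic point, hence at all points.

Thus $W_{t_\eta}$ acts on $K_t$, compatibly with the actions of 2.2 on both fibres. Taking multiplicity spaces gives:

(a) *For each $\rho\in\mathrm{Irr}\,W_{t_\eta}$ there is a direct summand $A$ of $K_t$ such that $A=\iota_*A_\eta$ and*
$$A_\eta=A_{t_\eta,\rho},\qquad A_0=\bigoplus_{\rho'\in\mathrm{Irr}\,W_{t_0}}\mathrm{Hom}_{W_{t_\eta}}(\rho,\rho')\otimes A_{t_0,\rho'}.$$

## 3. Restriction to a Bruhat cell

**3.1.** We continue to work over $V$. For $f:X\to\mathrm{Spec}\,V$ and a constructible complex $A$ on $X$, the stalks of $f_!A$ are related by a specialization map
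$$H^*_c(X_0,A_0)\to H^*_c(X_\eta,A_\eta),$$
which is functorial in $A$. Call $X$ *steady* if this map is bijective for $A=\Lambda$.

Affine spaces are steady, and $X$ is steady if and only if $X\times\mathbf A^1$ is. If two among a scheme, a closed subscheme and its complement are steady, then so is the third, by the five lemma. In particular, $X\times\mathbf G_m$ is steady when $X$ is.

(a) *For all $y,z\in W$, the scheme $X(y,z)=\{u\in U;\dot yu\dot z\in\Omega\}$ is steady.*

We use induction on the length of $z$. If $z=1$, the scheme is $U$ or is empty. Otherwise write $z=sz'$, where $s$ is the reflection in a simple root $\alpha$ and $z'$ is shorter than $z$. Then $z'^{-1}\alpha>0$.

Write $u=x_\alpha(a)u'$, where $x_\alpha$ parametrizes the root subgroup and $u'$ lies in the product of the other positive root subgroups. The map $(u,c)\mapsto(a,\dot s^{-1}u'\dot s\,x_\alpha(c))$ identifies $X(y,z)\times\mathbf A^1$ with
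$$X'=\{(a,v)\in\mathbf A^1\times U;\ \dot y\,x_\alpha(a)\,\dot s\,v\,\dot z'\in\Omega\}.$$

If $y\alpha>0$, then $X'=\mathbf A^1\times X(ys,z')$.

If $y\alpha<0$, the part of $X'$ where $a=0$ is $X(ys,z')$. For invertible $a$, with the usual normalizations in $SL_2$,
$$x_\alpha(a)\dot s=x_{-\alpha}(a^{-1})\,\check\alpha(a)\,x_\alpha(-a^{-1}).$$
Conjugation by $\dot y$ takes the first two factors into $B$. So $(a,v)\mapsto(a,x_\alpha(-a^{-1})v)$ identifies the rest of $X'$ with $\mathbf G_m\times X(y,z')$.

In both cases $X'$ is steady by induction, and hence so is $X(y,z)$.

**3.2.** We deduce:

(a) *For $A$ as in 2.3(a), we have $H^*_c(\Omega_0,A_0)\cong H^*_c(\Omega_\eta,A_\eta)$.*

It suffices to show that the specialization map is bijective for $K_t|_\Omega$, since this property passes to direct summands. Equivalently, we must show that $Z=\pi_t^{-1}(\Omega)$ is steady.

Partition $Z$ according to the Schubert cells $U_y\dot yB/B$ of $G/B$. Here $U_y\subset U$ is an affine space mapping isomorphically onto the cell. The piece indexed by $y$ is
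$$\{(n,u)\in U_y\times U;\ n\dot y\,tu\,\dot y^{-1}n^{-1}\in\Omega\}.$$
As $n$ and $\dot yt\dot y^{-1}$ lie in $B$, this equals $U_y\times X(y,y^{-1})$, whatever $t$ is. By 3.1(a) every piece is steady, and so is $Z$.

## 4. Specialization of a conjugacy class

**4.1.** Let $t\in T(V)$ and $\gamma\in cl(t_\eta)$. Let $A$ be the complex of 2.3(a) for $\rho=\rho_\gamma$, shifted so that $A_\eta=IC(\bar\gamma)$.

(a) *There is a class $\gamma_0\in cl(t_0)$ with $\rho_{\gamma_0}=j_{W_{t_\eta}}^{W_{t_0}}\rho_\gamma$. It satisfies $E_{\gamma_0}=E_\gamma$ and $\dim\gamma_0=\dim\gamma$. The complex $A_0$ has support $\bar\gamma_0$ and has a shift of $IC(\bar\gamma_0)$ as a direct summand.*

Let $Y$ be the closure of $\gamma$ in $G_V$. Since $t_\eta\in\bar\gamma$, the section $t$ lies in $Y$. By 1.4(b), $Y_0$ is nonempty of pure dimension $\dim\gamma$.

The complex $A=\iota_*A_\eta$ vanishes outside $Y$. By adjunction, $\Lambda\to IC(\bar\gamma)$ extends to $\Lambda\to A$, which gives a section $\sigma$ of $\mathcal H^0A$. Its germ at any point of $Y$ maps to its germ at the generic point of $Y$, which is nonzero. So $\sigma$ vanishes nowhere on $Y$. In particular $Y_0$ is the support of $A_0$, a finite union of classes in $cl(t_0)$.

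Let $\gamma_0$ be the dense class in any irreducible component of $Y_0$, so that $\dim\gamma_0=\dim\gamma$. A summand $A_{t_0,\rho'}$ of $A_0$ which is nonzero on $\gamma_0$ has support $\bar\gamma_0$. It therefore restricts on $\gamma_0$ to a shifted irreducible local system. One of these local systems has a nonzero section, namely a component of $\sigma$, and so is constant.

Hence a shift of $IC(\bar\gamma_0)$ is a summand of $A_0$. By 2.2(a) and 2.3(a), $\rho_{\gamma_0}$ occurs in the representation of $W_{t_0}$ induced from $\rho_\gamma$. By 1.2(b) we have $n_{\rho_{\gamma_0}}=n_{\rho_\gamma}$. Therefore $\rho_{\gamma_0}=j_{W_{t_\eta}}^{W_{t_0}}\rho_\gamma$.

This formula determines $\gamma_0$, so $Y_0$ has only one component. Transitivity of $j$ gives $E_{\gamma_0}=E_\gamma$, which completes the proof of (a).

**4.2.** We call $\gamma_0$ the *specialization* of $\gamma$. If $W_{t_\eta}=W_{t_0}$, then $\rho_{\gamma_0}=\rho_\gamma$, so specialization is injective. Consequently:

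(a) *If $R_{t_\eta}=R_{t_0}$ and $|cl(t_\eta)|=|cl(t_0)|$, then specialization is a bijection $cl(t_\eta)\to cl(t_0)$.*

## 5. Extremal classes

**5.1.** Let $\delta$ be the least dimension of a conjugacy class meeting $\Omega$, the minimum being taken *over all algebraically closed fields*. Call a class *extremal* if it meets $\Omega$ and has dimension $\delta$.

(a) *Let $\dim\gamma=\delta$. Let $A$ be a complex supported on $\bar\gamma$ which has a shift of $IC(\bar\gamma)$ as a direct summand. Then $\gamma$ is extremal if and only if $H^*_c(\Omega,A)\ne0$.*

By the choice of $\delta$, we have $\bar\gamma\cap\Omega=\gamma\cap\Omega$. If this variety is empty, then $A|_\Omega=0$. Otherwise $H_c^*(\Omega,A)$ contains a shift of $H^*_c(\gamma\cap\Omega,\Lambda)$, which is nonzero in top degree. This gives (a).

Combining (a) with 4.1(a) and 3.2(a), we obtain the main step.

(b) *A class is extremal if and only if its specialization is extremal.*

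**5.2.** For classes $\gamma,\gamma'$ over possibly different fields, write $\gamma\approx\gamma'$ if $E_\gamma=E_{\gamma'}$ and either both or neither are extremal.

(a) *For every class $\gamma$ there are a prime $r$ and a unipotent class $\gamma'$ of $G^r$ with $\gamma\approx\gamma'$.*

For $t\in T(k)$ and $t'\in T(k')$, write $t\to t'$ if every class in $cl(t)$ is $\approx$ to a class in $cl(t')$. This relation is transitive. It holds in both directions when $t'$ is obtained from $t$ by extending the field or multiplying by a central element. For $t\in T(V)$ we have $t_\eta\to t_0$, by 4.1(a) and 5.1(b). Under the hypotheses of 4.2(a) we also have $t_0\to t_\eta$.

We must show that $t\to1\in T(\bar{\mathbf F}_r)$ for some $r$.

Suppose first that $R_t$ has smaller rank than $R$. Let $D$ be the connected centre of $Z_G(t)$, a nontrivial torus. Let $k'$ be an algebraic closure of the function field of $tD$, and let $t'\in T(k')$ be the generic point. Any $k$-point $t''$ of $tD$ is, up to field extension, the reduction of $t'$ for a valuation ring of $k'$ dominating the local ring at $t''$. Thus $t'\to t''$. For $t''=t$, 4.2(a) applies, since $R_{t'}=R_t$ and the characteristic does not change. Hence $t\to t'\to t''$ for every $t''\in tD$.

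Some root is nontrivial on $D$, and it takes the value $1$ at some $t''\in tD$. Then $R_{t''}$ has larger rank than $R_t$. Repeating this step, we may assume that $R_t$ has full rank.

Now $t$ has finite order, so we may take $k=\bar{\mathbf Q}$ or $k=\bar{\mathbf F}_p$. We use induction on the order $m$ of $t$ modulo the centre of $G$. If $m=1$, then $t\to1$; when $k=\bar{\mathbf Q}$ we finish by reducing at any prime.

Suppose that $m>1$ and $k=\bar{\mathbf Q}$. Reduce $t$ at a prime dividing $m$. Then $R_{t_0}$ still has full rank and $m$ decreases, so the induction hypothesis applies.

Suppose that $m>1$ and $k=\bar{\mathbf F}_p$. Lift $t$ to $\tilde t\in T(\bar{\mathbf Q})$ of the same order. This order is prime to $p$, so $R_{\tilde t}=R_t$ and $m$ is unchanged. By the preceding case and 4.2(a), it is enough to check that $R_t$ is not among the exceptions in 1.3(a).

For $p=3$ this is clear, since a proper subsystem of $R$ has no component $G_2$ or $E_8$. For $p=2$, the number $m$ is odd. As $\tilde t$ is conjugate to the exponential of a vertex of the alcove, $R_t$ is obtained from the extended Dynkin diagram by deleting a vertex with label $m$. So $m$ is $3$ or $5$, and $R_t$ has type
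$$A_2,\quad 2A_2,\quad 3A_2,\quad A_5+A_2,\quad A_8,\quad E_6+A_2\quad\text{or}\quad 2A_4.$$
None of these is an exception, and (a) follows.

**5.3.** Extremality depends only on the representation attached to the class:

(a) *If $E_\gamma=E_{\gamma'}$ and $\gamma$ is extremal, then $\gamma'$ is extremal. The two classes may be over different fields.*

Put $E=E_\gamma$. By 5.2(a) we may assume that $\gamma$ and $\gamma'$ are unipotent classes of $G^r$ and $G^{r'}$. Both have dimension $\delta$, by 1.2(b). Choose $l\ne r,r'$. Apply 3.2(a), with $t=1$ and $\rho=E$, to valuation rings of $\bar{\mathbf Q}$ above $r$ and above $r'$. We get
$$H_c^*(\Omega_{\bar{\mathbf F}_r},A_{1,E})\cong H_c^*(\Omega_{\bar{\mathbf Q}},A_{1,E})\cong H_c^*(\Omega_{\bar{\mathbf F}_{r'}},A_{1,E}).$$
The first and last complexes are shifts of $IC(\bar\gamma)$ and $IC(\bar\gamma')$. So (a) follows from 5.1(a).

**5.4.** Next we check that the minimum $\delta$ is reached over every field.

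(a) *For every class $\gamma$, over any field, and every $k$, there is a class $\gamma'$ of $G(k)$ with $E_{\gamma'}=E_\gamma$.*

By 5.2(a) and 1.3(b), we may assume that $\gamma\in cl(t)$ with $t\in T(\bar{\mathbf Q})$ of finite order. Such a $t$ lies in $T(V)$ for every valuation ring $V$ of $\bar{\mathbf Q}$. By 4.1(a) we obtain a suitable class over each $\bar{\mathbf F}_p$ as well. Extending scalars gives (a).

Let $\mathcal E_w$ be the set of all $E_\gamma$ with $\gamma$ extremal. It is nonempty and does not depend on $k$. By (a) and 5.3(a), every $G(k)$ contains an extremal class, so $\boxed{G_w}$ is the union of its extremal classes. Using 5.3(a) again, we conclude:

(b) *For every $w\in W$ and every $k$, we have $\boxed{G_w}=\bigcup_{E\in\mathcal E_w}G_E$.*

**5.5.** *Proof of Theorem 0.3.* Assume now that $w$ has minimal length in $C$. By 5.4(b), it suffices to show that each $E\in\mathcal E_w$ equals ${}'\Phi(C)$.

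By 0.2(a), an extremal unipotent class of $G^r$ must be $\Phi^r(C)$. So 5.2(a) shows that $E=E_r$ for some $r$. If $E\notin\mathcal S_1(W)$, then $E={}'\Phi(C)$ by definition.

If $E\in\mathcal S_1(W)$, write $E=E_\gamma$ with $\gamma$ a unipotent class over $\bar{\mathbf Q}$. By 5.3(a), $\gamma$ is extremal. Its specialization at any prime $r$ is unipotent and extremal, hence equal to $\Phi^r(C)$. Thus $E_r=E$ for all $r$, and again $E={}'\Phi(C)$. ∎
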